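\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}
\title[Projective normality of cyclic coverings]{A short proof of projective normality for cyclic coverings over a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, 14J26, 14E20; Secondary 14N05}
\keywords{projective normality, adjoint divisor, cyclic covering, rational surface}

\begin{abstract}
Song proved the normal generation of adjoint divisors $K_X+\pi^*A$ on cyclic coverings $\pi\colon X\to S$ of rational surfaces with $\dim|-K_S|\ge1$. We give a short proof of his theorem in its full generality. For a regular covering, each multiplication map is settled by one application of Green's $H^0$-lemma. An irregular covering comes from an elliptic pencil, and an induction on fibres reduces it to the same argument.
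\end{abstract}

\maketitle

\section{Introduction}

Following Mumford \cite{Mumford}, a base point free divisor $L$ on a complex projective variety $X$ is said to be \emph{normally generated} when the ring $\bigoplus_{n\ge0}H^0(X,nL)$ is generated in degree one. An ample divisor with this property is very ample, and it embeds a normal variety as a projectively normal one.

On a smooth curve of genus $g$, degree $2g+1$ suffices for normal generation, by Castelnuovo, Mattuck and Mumford. For an ample divisor $A$ on a smooth surface, Mukai conjectured that $K_X+kA$ is normally generated as soon as $k\ge4$; see \cite[\S4]{EL}. Bangere and Lacini \cite{BL} proved this for base point free $A$, and Gallego and Purnaprajna \cite{GP01} proved it for anticanonical rational surfaces. A recent preprint of Caucci and Park \cite{CP} gives a counterexample in general.

Rajaguru and Song \cite{RS} studied minimal double coverings of rational surfaces, with Horikawa surfaces as their main examples. Song \cite{Song} then treated cyclic coverings of any degree, and obtained the following case of the conjecture.

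\begin{corollary}[Song]\label{cor}
Suppose that a smooth nonruled surface $X$ is a ramified cyclic covering $\pi\colon X\to S$ of a rational surface with $\dim|-K_S|\ge1$. If $A$ is ample on $S$ and $k\ge3$, then $K_X+k\pi^*A$ is very ample and normally generated.
\end{corollary}

It is a special case of the main theorem of \cite{Song}, which we reprove here.

\begin{theorem}[Song]\label{main}
Consider a rational surface $S$ with $\dim|-K_S|\ge1$ and a ramified cyclic covering $\pi\colon X\to S$ of degree $r$, branched along $\Gamma\in|rB|$. Assume that either
\begin{enumerate}
\item $X$ is smooth, and $mK_S+lB$ is effective for some integers $m,l\ge1$; or
\item $K_X$ is nef, where $X$ may be singular.
\end{enumerate}
If a divisor $A$ on $S$ satisfies $A^2\ge7$ and $A\cdot C\ge3$ for all curves $C\subset S$, then $K_X+\pi^*A$ is very ample and normally generated.
\end{theorem}

Pushing down to $S$ leads to multiplication maps
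\[
H^0(S,L)\otimes H^0(S,M)\longrightarrow H^0(S,L+M),
\]
and the difficult ones are those where $L-M$ is a positive multiple of $B$. In \cite{RS} and \cite{Song} these are restricted to a curve in the \emph{smaller} system $|M|$, as in the method of \cite{GP99}, and Green's $H^0$-lemma is applied there. The obstruction to this is $H^1(S,B)$. To remove it, Song subtracts from $B$ a nonreduced rational cycle, built from the Zariski decomposition of $B$ and the fixed part of $|-K_S|$, and then analyses multiplication on that cycle.

We restrict instead to a curve $\Delta$ in the \emph{larger} system $|L|$. This has two effects. First, the obstruction becomes $H^1(S,M-L)$, which is a summand of $H^1(X,\OO_X)$. It vanishes unless $|-K_S|$ is an elliptic pencil with $\Gamma$ contained in fibres. Second, when it vanishes, Green's inequality holds as soon as an anticanonical section of $\Delta$ imposes two conditions on $|M|$, which is easy to arrange. In the elliptic case we subtract smooth fibres one at a time, as is done in \cite[\S5, Case III]{RS} for multiples of a fibre, until the same count of conditions applies.

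No auxiliary cycle is needed. Nor do we invoke Zariski decomposition, Artin's theory of rational cycles, torsion freeness of higher direct images, Reider's theorem, or the normal generation criterion of \cite{GP01}. Besides classical surface theory, we quote the cone theorem, Kawamata--Viehweg vanishing, and the theorem of Harbourne on nef divisors that \cite{RS} and \cite{Song} also use. No result of those two papers is assumed, and the $H^0$-lemma is proved below.

\section*{Conventions and notation}
The ground field is $\mathbb C$. With the possible exception of $X$, surfaces are smooth and projective. A \emph{curve} is a nonzero effective divisor. A divisor is \emph{$\QQ$-effective} if some positive multiple has a nonzero section. We write $\equiv$ for numerical equivalence and $\rho$ for the Picard number.

On $S$ we abbreviate $K_S$ to $K$ and $H^i(S,\OO_S(M))$ to $H^i(M)$. For a subscheme $Z\subset S$ we put $H^i(Z,M)=H^i(Z,\OO_S(M)|_Z)$. The \emph{number of conditions} that $Z$ imposes on $M$ is the rank of $H^0(M)\to H^0(Z,M)$. Finally,
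\[
\mu(L,M)\colon H^0(L)\otimes H^0(M)\longrightarrow H^0(L+M)
\]
denotes multiplication.

\section{Preliminaries}

\subsection{Adjoint divisors}
By Mori's cone theorem \cite[Thms.~1.24, 1.28]{KM}, the closed cone of curves of a surface $Y$ is spanned by the classes on which $K_Y\ge0$ together with the extremal rational curves. Each of the latter is a $(-1)$-curve, a fibre of a $\PP^1$-bundle structure on $Y$, or a line in $Y=\PP^2$. If $\rho(Y)\ge3$, only $(-1)$-curves occur. Hence, for a nef $\QQ$-divisor $H$ and $a\ge0$,
\begin{equation}\label{cone}
aK_Y+H \text{ is nef if it is nonnegative on the extremal rational curves.}
\end{equation}

\begin{lemma}\label{adjoint}
Let $H$ be an ample divisor on $Y$ with $H\cdot C\ge3$ for all curves $C$. Then $K_Y+H$ is ample unless $(Y,H)=(\PP^2,\OO(3))$. If $\rho(Y)\ge3$, then $K_Y+\frac13H$ is nef.
\end{lemma}

\begin{proof}
The case $Y=\PP^2$ is clear. Otherwise $K_Y+\frac23H$ is nef by \eqref{cone}, so $K_Y+H$ is ample. The last assertion also follows from \eqref{cone}.
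\end{proof}

We use Kawamata--Viehweg vanishing \cite[Thm.~9.1.18]{Laz} in the following form. If an integral divisor $T$ on $Y$ is numerically equivalent to $P+aN$, where $P$ is a nef and big $\QQ$-divisor, $N$ is smooth or zero, and $0\le a<1$, then $H^1(Y,K_Y+T)=0$.

\begin{theorem}[{Harbourne \cite[Thm.~III.1(a),(b)]{Harbourne}}]\label{harbourne}
Let $P$ be a nef divisor on a rational surface with $|-K|\neq\emptyset$. If $-K\cdot P\ge1$, then $H^1(P)=0$. If $-K\cdot P\ge2$, then $P$ is base point free.
\end{theorem}

\subsection{The anticanonical linear system}
For the rest of this section, $S$ is a rational surface with $\dim|-K|\ge1$ and $\rho(S)\ge3$. In particular $S$ contains a $(-1)$-curve, and every point of $S$ lies on a member of $|-K|$. Write
\[
|-K|=F+|G|,
\]
where $F\ge0$ is the fixed part. The moving part $G$ is nef and nonzero.

\begin{lemma}\label{pencil}
\textup{(a)} If $F=0$, then a general member of $|-K|$ is integral.

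\textup{(b)} Suppose that $K\cdot P=0$ for some nef divisor $P\not\equiv0$. Then $K^2=0$, $P\equiv-cK$ for some $c>0$, and $|-K|$ contains a smooth elliptic curve.
\end{lemma}

\begin{proof}
(a) Otherwise, by Bertini's theorem, a general member is a sum of $a\ge2$ numerically equivalent curves. This is impossible, since $-K$ has degree one on a $(-1)$-curve.

(b) Both $P\cdot F$ and $P\cdot G$ are nonnegative, so both vanish. By the Hodge index theorem, $P\equiv cG$ with $c>0$, and $G^2=0$. Thus $K\cdot G=0$ and $\chi(K+G)=1$. As $h^2(K+G)=h^0(-G)=0$, the class $K+G\sim-F$ is effective, so $F=0$. Now $|-K|$ has no fixed part and $K^2=0$, so it has no base points. Its general member is smooth, integral by (a), and of genus one.
\end{proof}

\subsection{Multiplication maps of line bundles}
The next lemma is Green's $H^0$-lemma \cite[Thm.~4.e.1]{Green}. We recall the standard proof, which goes through the argument for his vanishing theorem \cite[Thm.~3.a.1]{Green}.

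\begin{lemma}[Green]\label{green}
Let $L,M$ be divisors on a smooth irreducible projective curve $C$, and let $W\subseteq H^0(C,M)$ be base point free. If $h^1(C,L-M)\le\dim W-2$, then $H^0(C,L)\otimes W\to H^0(C,L+M)$ is surjective.
\end{lemma}

\begin{proof}
Put $p=\dim W-2$ and $N=K_C+M-L$, so that $h^0(C,N)\le p$. The kernel $\EE$ of $W\otimes\OO_C\to\OO_C(M)$ has rank $p+1$ and determinant $\OO_C(-M)$. It suffices to show that $H^1(C,\EE(L))$ vanishes, and this group is dual to $H^0(C,(\bigwedge^p\EE)(N))$.

An element $\sigma$ of the latter lies in $W^{\otimes p}\otimes H^0(C,N)$. View it as a section $\sigma(x_1,\dots,x_p,y)$ of $M^{\boxtimes p}\boxtimes N$ on $C^{p+1}$. The fibre of $\EE$ at $y$ consists of the members of $W$ vanishing at $y$, so $\sigma$ vanishes whenever $y=x_j$. But no nonzero section of $N$ vanishes at $p$ general points. Hence $\sigma=0$.
\end{proof}

The following lemma is the main step. It replaces \cite[Lemma~5.5]{RS} and \cite[Lemma~2.9]{Song}, where the curve is taken in $|M|$.

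\begin{lemma}\label{key}
Let $L,M$ be divisors on $S$ with $M$ base point free. Let $\Delta\in|L|$ be a smooth irreducible curve, and let $D\in|-K|$ not contain $\Delta$. If the scheme $D\cap\Delta$ imposes at least $h^1(M-L)+2$ conditions on $M$, then $\mu(L,M)$ is surjective.
\end{lemma}

\begin{proof}
Let $W$ be the image of $H^0(M)$ in $H^0(\Delta,M)$. It is base point free, of codimension at most $h^1(M-L)$. Since $K_\Delta=(L-D)|_\Delta$, Serre duality and the hypothesis give
\[
h^1(\Delta,L-M)=h^0(\Delta,M-D)\le h^0(\Delta,M)-h^1(M-L)-2\le\dim W-2.
\]
By Lemma \ref{green}, $H^0(\Delta,L)\otimes W\to H^0(\Delta,L+M)$ is surjective. So is $H^0(L)\to H^0(\Delta,L)$, because $H^1(\OO_S)=0$. Thus every section of $L+M$ agrees on $\Delta$ with an element of the image of $\mu(L,M)$. The difference is the product of the equation of $\Delta$ and a section of $M$, so it lies in the image too.
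\end{proof}

\begin{proposition}\label{mult}
Let $L,M$ be ample divisors on $S$ with $-K\cdot L\ge3$ and $-K\cdot M\ge2$. Then $\mu(L,M)$ is surjective in each of the following cases:
\begin{itemize}
\item[(a)] $H^1(M-L)=0$;
\item[(b)] $F=0$ and $-K\cdot L=-K\cdot M\ge h^1(M-L)+3$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{harbourne}, $L$ and $M$ are base point free. We shall choose $D\in|-K|$ and then a general $\Delta\in|L|$, which is smooth, irreducible and not contained in $D$. It remains to count conditions and apply Lemma \ref{key}.

Suppose that $F\neq0$, so that we are in case (a). The morphism $\phi$ defined by $|M|$ is finite, so $Z=\phi^{-1}(\phi(F))$ is a proper closed subset of $S$. Choose $D$ with an irreducible component $C\not\subset Z$. The ample curve $\Delta$ meets both $C$ and $F$, and it avoids the finite set $C\cap Z$. Hence $D\cap\Delta$ contains two points separated by $\phi$, and it imposes at least two conditions.

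Suppose that $F=0$, and choose $D$ integral by Lemma \ref{pencil}(a). Its dualizing sheaf is trivial. So a line bundle of degree $d$ on $D$ has $h^0=\max\{d,0\}$, except that $h^0(\OO_D)=1$. By Kodaira vanishing, $H^0(M)\to H^0(D,M)$ is surjective. The number of conditions is therefore
\[
h^0(D,M)-h^0(D,M-L)\ge\min\{M\cdot D,\ L\cdot D-1\}.
\]
In both cases this is at least $h^1(M-L)+2$.
\end{proof}

\begin{proposition}\label{elliptic}
Assume that $K^2=0$ and that $|-K|$ contains a smooth elliptic curve $E$. Let $L,M$ be ample divisors such that $T=L-M$ is $\QQ$-effective, $T\cdot E=0$, and $M\cdot E\ge3-\frac12T^2$. Then $\mu(L,M)$ is surjective.
\end{proposition}

\begin{proof}
Here $F=0$ and $E$ is nef. The Hodge index theorem gives $T^2\le0$, so $d=L\cdot E=M\cdot E$ is at least $3$. We use induction on the nonnegative integer $M\cdot T$.

Suppose first that $T-E$ is not effective. Then $h^2(-T)=h^0(T-E)=0$. Also $h^0(-T)\le1$, since $T$ is $\QQ$-effective. By Riemann--Roch,
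\[
h^1(-T)\le1-\chi(-T)=-\tfrac12T^2\le d-3,
\]
and Proposition \ref{mult}(b) applies.

Suppose now that $T-E$ is effective. We claim that $L-E=M+(T-E)$ is ample. Let $C$ be an irreducible curve. If $C\cdot E=0$, then $(L-E)\cdot C=L\cdot C>0$. If $C\cdot E>0$, then $C$ is not a component of any member of $|T-E|$, because $(T-E)\cdot E=0$; hence $(L-E)\cdot C\ge M\cdot C>0$. It follows that $(L-E)^2\ge(L-E)\cdot M\ge M^2>0$, and the Nakai--Moishezon criterion proves the claim.

Since $(T-E)^2=T^2$, the induction hypothesis shows that $\mu(L-E,M)$ is surjective. So the image of $\mu(L,M)$ contains every section vanishing on $E$. By Kodaira vanishing, all sections of $L|_E$ and $M|_E$ extend to $S$. Finally,
\[
H^0(E,L)\otimes H^0(E,M)\longrightarrow H^0(E,L+M)
\]
is surjective by Lemma \ref{green}, as $h^1(E,L-M)\le1\le d-2$.
\end{proof}

\section{Properties of adjoint divisors, irregular coverings}

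From now on $\pi\colon X\to S$ and $A$ are as in Theorem \ref{main}, and $\rho(S)$ is arbitrary unless specified. Thus $r\ge2$, $\Gamma\ne0$, and $X$ is defined in the total space of $\OO_S(B)$ by $t^r=\gamma$, where $\gamma$ is an equation of $\Gamma$. We have
\[
\pi_*\OO_X=\bigoplus_{i=0}^{r-1}t^i\,\OO_S(-iB),\qquad K_X=\pi^*(K+(r-1)B).
\]
Under hypothesis (1) the curve $\Gamma$ is smooth, and under hypothesis (2) the divisor $K+(r-1)B$ is nef. The divisor $A$ is ample by the Nakai--Moishezon criterion. Put
\[
L_k=K+A+kB\quad(0\le k\le r-1),\qquad L=L_{r-1},
\]
so that $K_X+\pi^*A=\pi^*L$.

The first lemma is the numerical part of \cite[Prop.~3.5]{Song}, and the interpolation between $L_0$ and $L$ is taken from there.

\begin{lemma}\label{positivity}
The divisor $L$ is ample, and every $L_k$ is nef. If $\rho(S)\ge3$, then every $L_k$ is ample, $-K\cdot L_k\ge2$, and $-K\cdot L\ge3$.
\end{lemma}

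\begin{proof}
Under (2), $L$ is the sum of a nef and an ample divisor. Under (1), $\pi^*L$ is ample by Lemma \ref{adjoint} applied to $(X,\pi^*A)$; the exception there is excluded by $(\pi^*A)^2\ge14$. In both cases $L$ is ample. By the same lemma, $L_0$ is nef, and it is ample if $S\ne\PP^2$. Each $L_k$ is a convex combination of $L_0$ and $L$, which gives the assertions on nefness and ampleness.

Let $\rho(S)\ge3$. Then
\[
-K\cdot L_k=L_k\cdot F+(K+\tfrac13A)\cdot G+kB\cdot G+\tfrac23A\cdot G.
\]
The first three terms are nonnegative and the last is at least $2$. Suppose that $-K\cdot L=2$. Then the first three terms vanish for $k=r-1$, so $F=0$ and $(3K+A)\cdot K=B\cdot K=0$. Hence $-K$ is nef with $K^2>0$. Being nef and orthogonal to $K$, the divisor $3K+A$ is numerically trivial by the Hodge index theorem. This gives $A\cdot B=-3K\cdot B=0$, contrary to $\Gamma\neq0$.
\end{proof}

\begin{lemma}\label{irregular}
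Suppose that $\rho(S)\ge3$ and that $H^1(-iB)\ne0$ for some $1\le i\le r-1$. Then $K^2=K\cdot B=0$, the system $|-K|$ contains a smooth elliptic curve, and
\begin{equation}\label{bound}
-K\cdot A\ge3-\tfrac12(iB)^2.
\end{equation}
\end{lemma}

\begin{proof}
By Serre duality, $H^1(K+iB)\ne0$. Note that \eqref{bound} is automatic if $B^2=0$.

\emph{Under hypothesis} (2), put
\[
P=K+iB=\frac{r-1-i}{r-1}\,K+\frac{i}{r-1}\,\bigl(K+(r-1)B\bigr).
\]
On each $(-1)$-curve the degree of $P$ is an integer greater than $-1$. So $P$ is nef by \eqref{cone}. As $H^1(P)\ne0$, Theorem \ref{harbourne} gives $K\cdot P=0$. Moreover $P\not\equiv0$, since on a rational surface $P\equiv0$ would imply $H^1(P)=H^1(\OO_S)=0$. Now Lemma \ref{pencil}(b) applies. It shows in particular that $K^2=0$ and $iB\equiv-(c+1)K$, so $K\cdot B=B^2=0$.

\emph{Under hypothesis} (1), the components of $\Gamma$ are smooth and disjoint. Write $\Gamma=P+N$, where $N$ is the sum of those with negative self-intersection. Then $P$ is nef and $P\cdot N=0$. The divisor $l\Gamma\sim r(mK+lB)-rmK$ moves, whereas $lN$ does not, so $P\ne0$.

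Since $iB\equiv\frac irP+\frac irN$ and $H^1(K+iB)\ne0$, Kawamata--Viehweg vanishing forces $P^2=0$. Hence $P\cdot B=0$, and
\[
0\le P\cdot(mK+lB)=mP\cdot K\le0.
\]
Again Lemma \ref{pencil}(b) applies. From $P\equiv-cK$ we obtain $K\cdot B=0$.

It remains to prove \eqref{bound}. We have $r^2B^2=N^2$, so we may assume that $N\ne0$. Any component $C$ of $N$ satisfies $K\cdot C=0$, so $C^2=-2$ by adjunction. Then $-2=\Gamma\cdot C=rB\cdot C$ shows that $r=2$ and $i=1$. By the Hodge index theorem, $N$ has at most $\rho(S)-1=9$ components. Therefore $-\frac12B^2=-\frac18N^2\le\frac94$. On the other hand, a member of $|-K|$ that meets $C$ contains it, and contains it properly since $C^2\ne K^2$. Thus $-K\cdot A\ge6$, and \eqref{bound} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By the projection formula,
\[
H^0(X,n\pi^*L)=\bigoplus_{i=0}^{r-1}t^i\,H^0(nL-iB).
\]
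We show that $\mu(L,M)$ is surjective for each of the divisors
\[
M=nL-iB=(n-1)L+L_{r-1-i}\qquad(n\ge1,\ 0\le i\le r-1).
\]
It then follows that the section ring of $\pi^*L$ is generated in degree one. As $\pi^*L$ is ample, it is very ample \cite[p.~38]{Mumford}, and the theorem is proved.

If $\rho(S)\le2$, then $\mu(L,M)$ is surjective for any two nef divisors. This is clear on $\PP^2$. On $\mathbb F_e=\PP(\OO\oplus\OO(e))$, with tautological class $H$ and fibre $f$, the nef classes are $aH+bf$ with $a,b\ge0$, and
\[
H^0(aH+bf)=\bigoplus_{j=0}^aH^0(\PP^1,\OO(b+je)).
\]
So the assertion reduces to multiplication of binary forms.

Let $\rho(S)\ge3$. By Lemma \ref{positivity}, $L$ and $M$ are ample, $-K\cdot L\ge3$, and $-K\cdot M\ge2$. There are two cases.

\smallskip
\emph{Case I: $H^1(M-L)=0$.} Proposition \ref{mult}(a) applies. This case includes $n\ge2$, by Theorem \ref{harbourne} applied to the ample divisor $M-L=(n-2)L+L_{r-1-i}$. It also includes $(n,i)=(1,0)$.

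\smallskip
\emph{Case II: $H^1(M-L)\ne0$.} Then $n=1$ and $L-M=iB$ with $i\ge1$. By Lemma \ref{irregular}, there is a smooth elliptic curve $E\in|-K|$ with $E^2=B\cdot E=0$ and
\[
M\cdot E=A\cdot E\ge3-\tfrac12(iB)^2.
\]
Proposition \ref{elliptic} applies with $T=iB$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $X$ is not ruled, $H^0(X,mK_X)\ne0$ for some $m\ge1$. By the projection formula, $mK+lB$ is effective for some $l=m(r-1)-i\ge0$, and $l\ne0$ because $S$ is rational. Apply Theorem \ref{main} to the divisor $kA$.
\end{proof}

\begin{remark}
If $H^1(X,\OO_X)=0$, then Case II does not arise, and Lemma \ref{irregular} and Proposition \ref{elliptic} can be omitted. The effectivity of $mK+lB$ is used only in Lemma \ref{irregular}. Hence the conclusion of Theorem \ref{main} also holds for every smooth regular covering $X$, without that assumption.
\end{remark}

\end{document}
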